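\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Eo}{E_{\rm out}}

\begin{document}

\begin{center}
{\LARGE\bf Oscillating and stationary loops of twisted flux-line string: wound-string dynamics from the field equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an abelian-Higgs model with a second charged scalar, in which strings with twisted magnetic flux lines exist without external sources. We prove that a circular loop with $m$ twists follows the relativistic oscillations of an $F$-string wound $m$ times around an extra dimension: the energy-momentum tensor of the exact field solution converges to that of the wound-string as $m\to\infty$, over any fixed number of oscillations. The radius $R$ of the extra dimension is an integral over the vortex core. If the mass $\mu$ of the second scalar satisfies $\mu R>1$, which we show to be possible, we also prove that exact stationary loops (vortons) exist for all large $m$. Finally, we obtain nonlinear stability estimates, valid for all time, for these loops under axisymmetric perturbations and for long strings under arbitrary periodic perturbations.
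\end{abstract}

\section{Introduction}

Work on cosmic strings in compactified spacetimes has shown that motion in the extra dimensions acts, in four dimensions, as a world-sheet current \cite{Nielsen,YL}. A loop with rotating windings at the tip of the Klebanov-Strassler (KS) throat therefore need not collapse. It oscillates between two nonzero radii or, at a critical radius, remains stationary \cite{BI,LY}.

Lake and Yokoyama \cite{LY} proposed that an abelian-Higgs string with twisted magnetic flux lines behaves in the same way. They prescribed an external charge in the core of a straight string and matched its constants of motion, in order of magnitude, to those of a wound $F$-string. The loop dynamics then followed from the assumption that the straight-string formulae remain valid on a moving loop. They left open both the construction of loop solutions and the question of stability.

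A similar gap exists for superconducting strings \cite{Witten} in general. Their loops are usually described by an effective action \cite{CP,BOV,Tuf}, and the stationary loops that it predicts, called vortons \cite{DS}, have been found numerically \cite{RV,BS,GRV,BC}. Rigorous derivations from the field equations are available for strings without currents \cite{Jerrard,CJ} and for a circular current-carrying domain wall in $(2+1)$ dimensions \cite{Thompson}. To our knowledge there is no such derivation for a current-carrying vortex string, and no existence proof for vortons.

In this paper we supply both, for circular loops. We replace the external charge by a dynamical scalar $\chi$, of mass $\mu$, which condenses in the core. The static vortex determines a tension $\T$ and a length $R$, and we prove the following.
\begin{enumerate}
\item A loop with $m$ twists, released from any fixed multiple of the radius $mR$, follows the wound-string trajectory for any fixed number of oscillations. In units of the loop size, its energy-momentum tensor differs from that of the wound-string by $O(m^{-1/4})$ as a distribution.
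\item If $\mu R>1$, then for every large $m$ there is an exact stationary loop, of radius $mR\,[1+O(m^{-1/4})]$ and energy $4\pi\T mR\,[1+O(m^{-1/2})]$. Small axisymmetric perturbations leave it near this radius for all time.
\item A long, uniformly twisted string remains close to uniformly twisted for all time, under small periodic perturbations with no symmetry.
\end{enumerate}
Neither the current nor the velocity is assumed to be small. The key step uses Gauss's law and the mass of $\chi$ to show that angular momentum cannot leave the core without a proportional cost in energy. This replaces any spectral information about the vortex.

The paper is arranged as follows. Sect.~2 collects the wound-string formulae, and Sect.~3 introduces the field theory and its static vortices. Long strings are treated in Sect.~4 and loops in Sect.~5. Sect.~6 gives the correspondence between parameters, together with couplings that satisfy our hypotheses. Stability is analyzed in Sect.~7 and we conclude in Sect.~8. The appendix relates our solutions and methods to earlier work.

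\section{Wound-strings at the tip of the KS geometry}

We recall the results of \cite{LY} for a Nambu-Goto string of tension $\T$ which wraps a great circle, of radius $R_s$, in the $S^3$. We use proper lengths and times, so that the warp factor does not appear. A straight section of length $\Delta$, whose internal angle is $k(z-t)$, has energy, momentum and internal angular momentum
\begin{equation}\label{Fstraight}
E_s=\T\Delta(1+k^2R_s^2),\qquad P_s=\T\Delta k^2R_s^2,\qquad l_\phi=\T\Delta kR_s^2 .
\end{equation}
For a circular loop with $m$ windings, put $\rho_c=mR_s$. If the loop is released from rest at radius $\rho_i$, its radius $r(t)$ obeys
\begin{equation}\label{FEOM}
\frac{M(r)}{\sqrt{1-\dot r^2}}=M(\rho_i),\qquad M(r)=\T\Big(r+\frac{\rho_c^2}{r}\Big),
\end{equation}
and is given by
\begin{equation}\label{Fsol}
r^2(t)=\rho_i^2\cos^2\Big(\frac{\rho_i t}{\rho_i^2+\rho_c^2}\Big)+\frac{\rho_c^4}{\rho_i^2}\sin^2\Big(\frac{\rho_i t}{\rho_i^2+\rho_c^2}\Big).
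\end{equation}
The gradient of the internal angle is null on the world-sheet, so the four-dimensional energy-momentum tensor is
\begin{equation}\label{FT}
T_s^{\mu\nu}=\T\Big[e_0^\mu e_0^\nu-e_3^\mu e_3^\nu+\frac{\rho_c^2}{r^2}(e_0+e_3)^\mu(e_0+e_3)^\nu\Big]\delta^2(y).
\end{equation}
Here $e_0$ is the four-velocity of the radial motion, $e_3$ is the unit tangent to the loop, and $y=(y_1,y_2)$ are proper distances normal to the world-sheet.

\section{The abelian-Higgs model with dynamical charged matter}

Let $\Phi=(\phi,\chi)$ be two complex scalars, with $D_\mu\phi=(\partial_\mu-iA_\mu)\phi$ and $D_\mu\chi=(\partial_\mu-iqA_\mu)\chi$, $q\in\mathbb Z$. We write $u\cdot v={\rm Re}(\bar uv)$, summed over components, and use the signature $(+---)$. The Lagrangian is that of \cite{FL},
\begin{align}
\mathcal L&=D_\mu\Phi\cdot D^\mu\Phi-\frac{\ep^2}{4}F_{\mu\nu}F^{\mu\nu}-\frac{V}{\ep^2},\\
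V&=\frac\beta2(1-|\phi|^2)^2+\frac\lambda2|\chi|^4+(g|\phi|^2-\alpha)|\chi|^2,
\end{align}
with positive couplings such that $\mu^2=g-\alpha>0$ and $\alpha^2<\beta\lambda$. The core width $\ep$ can be removed by rescaling the coordinates, so the limit $\ep\to0$ describes large loops in one fixed theory. Writing the last term of $V$ as $[\mu^2|\phi|^2-\alpha(1-|\phi|^2)]|\chi|^2$, or as $[\mu^2-g(1-|\phi|^2)]|\chi|^2$, we find
\begin{equation}\label{Vbounds}
V\ge c\big[(1-|\phi|^2)^2+|\chi|^2+|\chi|^4\big],\qquad V\ge\mu^2|\chi|^2-C|\chi|^4 .
\end{equation}
Throughout, $c$ and $C$ are positive constants independent of $\ep$.

For a compact gauge group and a nonnegative potential of degree at most four, smooth data satisfying Gauss's law have a global smooth evolution, unique up to gauge \cite{EM}. Since $V\ge0$, the dominant energy condition holds, and $T_{00}$ bounds all components of $T_{\mu\nu}$ in an orthonormal frame.

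Take such a frame with $e_3$ along the string, and let $i=1,2$ label the transverse directions. We define
\begin{align}
\E&=|D_1\Phi|^2+|D_2\Phi|^2+\tfrac12\ep^2F_{12}^2+V/\ep^2, &
\pi_a&=\big(D_a\Phi,\ \ep F_{ai}/\sqrt2\big),\quad a=0,3,\\
\nu&=|\pi_0+\pi_3|^2+\tfrac12\ep^2F_{03}^2, & p&=-2\pi_0\cdot\pi_3 .
\end{align}
Thus $\E$ is the transverse energy density and $p$ is the momentum density along the string, while $\nu$ vanishes for a wave moving along $e_3$ at the speed of light. From $T_{\mu\nu}=2D_\mu\Phi\cdot D_\nu\Phi-\ep^2F_{\mu\alpha}F_\nu{}^\alpha-g_{\mu\nu}\mathcal L$ we obtain
\begin{equation}\label{Tcomp}
\begin{gathered}
T_{00}=\E+\nu+p,\qquad T_{03}=-p,\\
|T_{33}+\E-p|\le\nu,\qquad |T_{0i}+T_{3i}|\le C\sqrt{\nu(\E+\nu)} .
\end{gathered}
\end{equation}

The phase symmetry of $\chi$ gives the current $J_\mu=-2i\chi\cdot D_\mu\chi$, with conserved charge $Q$. On a slice normal to $e_0$, Gauss's law reads $\ep^2{\rm div}\,{\bf E}=2(i\phi\cdot D_0\phi+q\,i\chi\cdot D_0\chi)$, where ${\bf E}_k=F_{0k}$. For any real function $b$ it implies
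\begin{equation}\label{Gauss}
\begin{gathered}
-2\pi_0\cdot\xi_b=J_0+\ep^2{\rm div}(b{\bf E})-\ep^2F_{03}\,e_3(b),\\
\xi_b\equiv\big(-ib\phi,\ i(1-qb)\chi,\ -\ep\,\partial_ib/\sqrt2\big).
\end{gathered}
\end{equation}
We also use the closed two-form $\omega=d(A+i\phi\cdot D\phi)$, for which
\begin{equation}\label{omega}
\omega_{\mu\nu}=(1-|\phi|^2)F_{\mu\nu}+2iD_\mu\phi\cdot D_\nu\phi,\qquad |\omega_{12}|\le C\E,\qquad|\omega_{\mu\nu}|\le CT_{00}.
\end{equation}

\subsection{Localization of the vortex energy}

A finite-energy configuration on the plane, with derivatives understood weakly, has degree $n=(2\pi)^{-1}\int\omega_{12}$. Let $\T_n$ be the infimum of $\int\E$ in degree $n$. It is independent of $\ep$, and $\T_n\ge c|n|$ by (\ref{omega}).

Consider a configuration on a planar region, with $\int\E\le\Lambda$, and let $h\ge C\ep(1+\Lambda)$. Averaging over translations gives a square grid of spacing $h$ along which the line integral of $\E$ is at most $2\Lambda/h$. Covariant derivatives bound the derivatives of $|\phi|$ and $|\chi|$. The Sobolev inequality on intervals of length $\ep$ therefore gives
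\[
(1-|\phi|)^2+|\chi|^2\le C\ep\oint_{\partial S}\E\le\tfrac14
\]
on the boundary of each square $S$. Hence $\phi=|\phi|e^{i\theta}$ on $\partial S$, with a winding number $n_S$, and $v=d\theta-A$ obeys $|v|\le2|D\phi|$. By Stokes' theorem, $\int_S\omega_{12}-2\pi n_S=-\oint(1-|\phi|^2)v$, which is bounded by $C\ep\oint\E$. Summing,
\begin{equation}\label{grid1}
\sum_S\Big|\int_S\omega_{12}-2\pi n_S\Big|\le C\Lambda\ep/h .
\end{equation}
On the whole plane, letting $h\to\infty$ shows that the degree is an integer.

Next, extend the boundary values on $\partial S$ outwards by pulling them back under radial projection. In a collar of width $\ep$, crossed by a coordinate $s\in[0,1]$, replace them by
\begin{equation}\label{cap}
\tilde\phi=\big[|\phi|+s(1-|\phi|)\big]e^{i\theta},\qquad\tilde\chi=(1-s)\chi,\qquad\tilde A=A+sv,
\end{equation}
and use the vacuum $(e^{i\theta},0,d\theta)$ beyond it. One-forms pulled back from a curve are closed, so $d\tilde A=ds\wedge v$. Each term of the energy density in the collar is then at most $C$ times the value of $\E$ at the corresponding point of $\partial S$. The extension has degree $n_S$ and costs at most $C\ep\oint\E$. For any collection of squares, therefore,
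\begin{equation}\label{grid2}
\sum\T_{n_S}\le\sum\int_S\E+C\Lambda\ep/h .
\end{equation}

\subsection{Ground states}

We call $n\neq0$ \emph{bound} if $\T_n<\sum\T_{n_j}$ for every decomposition of $n$ into two or more nonzero integers. Since $\T_k\ge c|k|$, only finitely many decompositions have $\sum\T_{n_j}\le\T_n+1$, so the inequality holds with a positive gap. Any nonzero $n$ that minimizes $\T_n$ is bound. We fix a bound $n$ and write $\T=\T_n$.

Set $\ep=1$ and take a minimizing sequence. By (\ref{grid1}), (\ref{grid2}) and the gap, for large $h$ exactly one square has $n_S\ne0$, and it contains all but $C/h+o(1)$ of the energy. The squares obtained for different $h$ must intersect. After translations, no energy therefore escapes to infinity. In Coulomb gauge a subsequence converges weakly in $H^1_{\rm loc}$, and $1-|\phi|$ and $|\chi|$ converge in $L^2(\mathbb R^2)$. The form $\omega=d(A+i\phi\cdot D\phi)$ converges as a distribution and has uniformly small tails, so the limit has degree $n$. By lower semicontinuity it is a minimizer. We call it a \emph{ground state}, $(\phi_*,\chi_*,A_*)$.

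Let $G(x)$ be its energy outside a square of half-side $x$. For large $x$, minimality and (\ref{cap}) give $G\le-CG'$ when $|G'|$ is small, and this inequality is trivial otherwise. Hence $G$ decays exponentially. By elliptic regularity the ground state is smooth and, in unitary gauge, approaches the vacuum exponentially together with its derivatives.

We assume from now on that $\chi_*\not\equiv0$. Examples are given in Sect.~6.1. We do not need the ground state to be unique, nondegenerate or radially symmetric.

\section{Exact field configurations for long strings with twisted flux-lines}

For a planar configuration, define
\begin{equation}\label{I}
I=\min_b\,2\!\int|\xi_b|^2=\min_b\int\Big[\ep^2|\nabla b|^2+2b^2|\phi|^2+2(1-qb)^2|\chi|^2\Big]d^2y .
\end{equation}
Let $Z=\{|\phi|<1/2\}$, whose area satisfies $|Z|\le C\ep^2\int\E$. Ladyzhenskaya's inequality gives $\int_Zb^2\le|Z|^{1/2}\|b\|_4^2\le C|Z|^{1/2}\|b\|_2\|\nabla b\|_2$, and hence
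\begin{equation}\label{Poinc}
\int b^2\le C\int b^2|\phi|^2+C|Z|\int|\nabla b|^2 .
\end{equation}
The same holds on a fixed disc, strip or half-strip when $|Z|$ is small, since the additional term $C|Z|^{1/2}\|b\|_2^2$ can then be absorbed. By (\ref{Poinc}), the minimum in (\ref{I}) is attained at the unique $H^1$ solution of
\begin{equation}\label{beq}
\ep^2\nabla^2b=2b|\phi|^2-2q(1-qb)|\chi|^2 .
\end{equation}
The maximum principle gives $0\le qb\le1$ and $|b|\le1$. For a ground state $b$ decays exponentially, and we define the $\ep$-independent number $R>0$ by
\begin{equation}\label{R}
I=\T\ep^2R^2 .
\end{equation}

Now let $\vartheta$ be any smooth function of $u=z-t$, and set
\begin{equation}\label{straight}
\phi=\phi_*(y),\qquad\chi=\chi_*(y)e^{i\vartheta(u)},\qquad A=A_*+b(y)\,d\vartheta .
\end{equation}
All new terms in the scalar and transverse Maxwell equations are proportional to $\Box\vartheta$ or $\partial_\mu\vartheta\,\partial^\mu\vartheta$, which vanish. The $t$- and $z$-components of Maxwell's equations reduce to (\ref{beq}). Thus (\ref{straight}) is an exact solution.

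Its transverse magnetic field is proportional to $\vartheta'(\partial_2b,-\partial_1b)$. For $q\neq0$, almost all level sets of $b$ consist of closed curves, and the flux lines wind around the cylinders over them. For $q=1$, a gauge transformation moves the phase from $\chi$ to $\phi$. This gives the form of the ansatz in \cite{LY}, with gauge profile $a=1-b$ and with the external source replaced by $j=-2|\chi_*|^2a$.

\subsection{Energy, momentum and charge}

For (\ref{straight}) we have $\pi_3=-\pi_0=\vartheta'\xi_b$ and $\nu=0$. Setting $\ep=1$ and $\vartheta=ku$, Eqs.~(\ref{Tcomp}) and (\ref{Gauss}) give, for a length $\Delta$,
\begin{equation}\label{EPQ}
E=\T\Delta(1+k^2R^2),\qquad P=\T\Delta k^2R^2,\qquad Q=\T\Delta kR^2 .
\end{equation}
These agree exactly with (\ref{Fstraight}), for every $k$, with no restriction to critical coupling.

\section{Loops in the field theory}

We use cylindrical coordinates $(t,\rho,\sigma,z)$ and call a field \emph{axisymmetric} if $\phi$, $A$ and $e^{-im\sigma}\chi$ are invariant under rotations in $\sigma$. The evolution preserves this property. We fix $\rho_i,\rho_c>0$ and set
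\begin{equation}\label{eps}
\ep=\frac{\rho_c}{mR},
\end{equation}
so that the thin-string limit is $m\to\infty$.

\subsection{Initial data}

Place a ground state, with its function $b$, in the half-plane with coordinates $y=(\rho-\rho_i,z)$. Cut off its deviation from the vacuum smoothly at $|y|\sim\sqrt\ep$, which causes only exponentially small errors. Then take
\begin{equation}\label{data}
\phi=\phi_*,\qquad\chi=\chi_*e^{im\sigma},\qquad A=A_*+mb\,d\sigma,\qquad\pi_0=-\pi_3=-\frac m\rho\,\xi_b,\qquad F_{03}=0 .
\end{equation}
Since ${\rm div}(\rho^{-1}\nabla b)=\rho^{-1}\nabla_y^2b$, Gauss's law reduces to the planar equation (\ref{beq}). The cutoff leaves an exponentially small residual in a region where $|\phi|\ge1/2$, and we cancel it by adding a real multiple of $i\phi$ to $D_0\phi$. The gauge may be chosen so that the data are smooth, with $\phi=1$ and $A=0$ outside a ball.

By (\ref{R}) and (\ref{eps}), $m^2I=\T\rho_c^2$. Up to $O(\ep)$, the data therefore have energy $2\pi M(\rho_i)$ and angular momentum $mQ=2\pi\T\rho_c^2$.

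\subsection{Comoving coordinates and the angular momentum density}

Parameterize the trajectory (\ref{Fsol}) by its proper time $\tau$, with $(t',r')=(\cosh\Theta,\sinh\Theta)$. Near it we use Fermi coordinates, $(t,\rho,z)=(t(\tau)+y_1r',\,r(\tau)+y_1t',\,y_2)$, in which
\begin{equation}
ds^2=N^2d\tau^2-dy^2-\rho^2d\sigma^2,\qquad N=1+\Theta'y_1,\qquad\rho=r+t'y_1 .
\end{equation}
Our frame is $e_0=N^{-1}\partial_\tau$, $e_i=\partial_{y_i}$, $e_3=\rho^{-1}\partial_\sigma$. We expand
\begin{equation}
\begin{aligned}
f&\equiv N\rho=r+f_1y_1+O(y_1^2), & f_1&=\Theta'r+t',\\
\tilde f&\equiv N/\rho=1/r+\tilde f_1y_1+O(y_1^2),\qquad & \tilde f_1&=\Theta'/r-t'/r^2 .
\end{aligned}
\end{equation}
Differentiating (\ref{FEOM}) gives $M\Theta'+t'\,dM/dr=0$, which also holds for the static loop. This is the statement that
\begin{equation}\label{cancel}
\T f_1+\T\rho_c^2\tilde f_1=0\qquad\text{for all }\tau .
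\end{equation}
It is the only way in which the wound-string equation of motion enters the proof.

We extend $\tau$ to all of spacetime as $\tau_0+\varsigma\,(\tau-\tau_0)$, where $\tau_0(t)$ is the inverse of $t(\tau)$ and $\varsigma(|y|)$ is a cutoff. We have $\tau-\tau_0=O(|y|)$, and a logarithmic cutoff makes $|y||d\varsigma|$ as small as we wish. The gradient of the extension is then close to a convex combination of $d\tau_0$ and $d\tau$, so it is uniformly timelike. Its level sets $\Sigma_\tau$ are Cauchy surfaces, with $\Sigma_0=\{t=0\}$, which agree with the Fermi slices on a fixed disc $B=\{|y|<d_0\}$. Energy conservation gives $\int_BT_{00}\le C$ on each of them.

From here on, three-dimensional integrals in this section are divided by $2\pi$, and unmarked integrals are over $d^2y$. The angular momentum density is then $l=\rho^2p$. For axisymmetric fields $\rho\pi_3=m\xi_{A_\sigma/m}$, so (\ref{Gauss}) gives
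\begin{equation}\label{lJ}
l=m\rho J_0+\ep\,\partial_i(\rho\A F_{0i}),\qquad\A\equiv\ep A_\sigma .
\end{equation}
Let $D$ be a disc, strip or half-strip on which $\rho$ and $1/\rho$ are bounded. There $|\nabla\A|^2+\A^2|\phi|^2/\ep^2\le CT_{00}$ and $|Z|\le C\ep^2$, so (\ref{Poinc}) yields $\|\A\|^2_{L^2(D)}\le C\ep^2\int_DT_{00}$. Hence, for a weight $w$ whose gradient is supported in $D$, integration by parts gives
\begin{equation}\label{convert}
\Big|\int w\,(l-m\rho J_0)\Big|\le C\ep\sup|\nabla w|\int_DT_{00}.
\end{equation}

On $B$ we have $|D_0\chi|\le\sqrt\nu+|D_3\chi|$ and $|D_3\chi|\le C(1+|\A|)|\chi|/\ep$. By (\ref{Vbounds}),
\[
m|J_0|\le C(\E+\nu)+C|\A||\chi|^2/\ep^2 .
\]
On any square $S'$ of side $\ep$, the Sobolev inequality gives
\begin{equation}\label{Sob}
\|\chi\|^2_{L^4(S')}\le C\ep\int_{S'}\E .
\end{equation}
Together with $\|\A\|_{L^2(B)}\le C\ep$, this shows that $\int_{S'}m|J_0|\le C\int_{S'}(\E+\nu)$. Summing over squares and using (\ref{convert}), we conclude that, for Lipschitz $w$ supported in $|y|\le d_0/2$,
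\begin{equation}\label{key}
\Big|\int w\,l\Big|\le C\int|w|(\E+\nu)+C\ep\sup|\nabla w| .
\end{equation}
The angular momentum is thus confined to the region which carries $\E+\nu$.

\subsection{Oscillating loops}

Fix a time interval $[0,\tau_*]$ and a small $d\ll d_0$. Let $0\le\psi(y)\le1$ be smooth, equal to $1$ for $|y|\le2d$ and to $0$ for $|y|\ge3d$. Let $\Eo(\tau)$ be the flux through $\Sigma_\tau$ of the energy associated with $\partial_t$, weighted by $1-\psi$. We measure the departure from the wound-string by
\begin{equation}\label{zeta}
\zeta=\Gamma+\int\psi|y|^2\E+\Eo,\qquad\Gamma=\Big|\int\psi\E-\T\Big|+\int\psi\nu,
\end{equation}
and track the vortex by $W=\int\psi\,\omega_{12}$. We allow any smooth axisymmetric data with bounded energy, supported in a fixed ball, for which
\begin{equation}\label{init}
\zeta(0)\le\eta,\qquad|W(0)-2\pi n|\le\tfrac12,\qquad\Big|\int_{t=0}l-\T\rho_c^2\Big|\le\eta .
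\end{equation}
The data (\ref{data}) satisfy this with $\eta=O(\ep)$. Put $\eta_\ep=\eta+\sqrt\ep$. Until $d$ is fixed, $C$ is independent of $d$, whereas $O(\cdot)$ may depend on it. Conservation of angular momentum, with finite propagation speed, gives the first of the following bounds, and (\ref{key}) gives the second:
\begin{equation}\label{out}
\Big|\int\psi l-\T\rho_c^2\Big|\le C\Eo+\eta,\qquad\int\psi|y|^2T_{00}\le C\zeta+O(\ep).
\end{equation}
In particular, the energy outside $|y|<d$ is $O(\zeta+\ep)$.

\paragraph{Position of the vortex.} Suppose that, on a given slice,
\begin{equation}\label{boot}
\zeta\le\delta,\qquad|W-2\pi n|\le1,
\end{equation}
with $\delta$ small, depending on $d$. Apply Sect.~3.1 with $h=\sqrt\ep$ to the squares that meet the support of $\psi$. By (\ref{grid2}), any square with $n_S\ne0$ must meet $|y|<d$, so $\psi=1$ on it. Eq.~(\ref{grid1}) then gives $W=2\pi\sum n_S+O(\sqrt\ep)$, so that $\sum n_S=n$. Since $n$ is bound and $\int\psi\E\le\T+\delta$, there is exactly one such square, and $\int_S\E\ge\T-O(\sqrt\ep)$. If $Y$ is its centre, then $|Y|\le2d$ and
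\begin{equation}\label{conc}
\int\psi|y-Y|(\E+\nu)\le Cd\,\Gamma+O(\sqrt\ep),\qquad\int\psi(\E+\nu)\ge\T+\Gamma-O(\sqrt\ep).
\end{equation}
Write $y_1=Y_1+(y_1-Y_1)$. Eqs.~(\ref{key}), (\ref{out}) and (\ref{conc}) show that the moments $m_\E=\int\psi y_1\E$ and $m_l=\int\psi y_1l$ equal $\T Y_1$ and $\T\rho_c^2Y_1$, up to errors $Cd\zeta+O(\eta_\ep)$. By (\ref{cancel}) and its $\tau$-derivative, the unknown displacement $Y_1$ cancels from the following combinations:
\begin{equation}\label{moments}
|f_1m_\E+\tilde f_1m_l|+|f_1'm_\E+\tilde f_1'm_l|\le Cd\,\zeta+O(\eta_\ep).
\end{equation}

\paragraph{A comoving energy.} Consider the vector field
\begin{equation}
X=\psi\Big[\partial_\tau+\frac1r\partial_\sigma+\kappa|y|^2(e_0+e_3)\Big]+(1-\psi)\partial_t ,
\end{equation}
where $\kappa$ is a constant. Let $H(\tau)$ be the flux of $T^{\mu\nu}X_\nu$ through $\Sigma_\tau$, minus $\T r$. By (\ref{Tcomp}),
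\begin{equation}
H=\int\psi\Big[(f+\kappa\rho|y|^2)(\E+\nu)+\Big(\tilde f-\frac1r\Big)l\Big]-\T r+\Eo .
\end{equation}
We expand $f\E$ and $\tilde fl$ in $y_1$. The term $r(\int\psi\E-\T)+\int\psi f\nu$ is at least $c\Gamma-O(\sqrt\ep)$. The linear terms are bounded by (\ref{moments}). By (\ref{key}), the remainders are at most $C\int\psi|y|^2(\E+\nu)+O(\ep)$. Choosing first $\kappa$ large and then $d$ small, we obtain
\begin{equation}\label{coerc}
c\zeta-O(\eta_\ep)\le H\le C\zeta+O(\eta_\ep).
\end{equation}

\paragraph{Its rate of change.} The derivative of the flux is the integral of $T^{\mu\nu}\nabla_\mu X_\nu$ with measure $N\rho\,d^2y$. The Killing field $\partial_t$ contributes only through $d\psi$, and all terms containing $d\psi$ are $O(\zeta+\ep)$ by (\ref{out}). By (\ref{Tcomp}), the field $\partial_\tau$ contributes the density
\[
\rho\,(\partial_\tau N)\,T_{00}-N(\partial_\tau\rho)\,T_{33}=(\partial_\tau f)\,\E+(\partial_\tau\tilde f)\,l+O(\nu),
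\]
and $r^{-1}\partial_\sigma$ contributes $-(1/r)'\,l$. The contribution of the $\kappa$ term is bounded by
\[
C|y|\sum_i|T_{0i}+T_{3i}|+C|y|^2T_{00}\le C\big[\nu+|y|^2(\E+T_{00})\big].
\]
It matters here that the weight $|y|^2$ multiplies the null vector $e_0+e_3$, because $T_{0i}$ alone is not small on a string which carries a current. Collecting terms and using (\ref{out}) and (\ref{moments}),
\begin{equation}\label{Hdot}
H'=r'\Big(\int\psi\E-\T\Big)+f_1'm_\E+\tilde f_1'm_l+O(\zeta+\ep)=O(\zeta+\eta_\ep).
\end{equation}
Also, $d\omega=0$ expresses $W'$ as an integral of $\omega$ against $d\psi$, so $W'=O(\zeta+\ep)$.

As long as (\ref{boot}) holds, Eqs.~(\ref{coerc}) and (\ref{Hdot}) and Gronwall's inequality give $\zeta+|W-W(0)|=O(\eta_\ep)$. For small $\eta_\ep$ this is strictly stronger than (\ref{boot}). By continuity, it holds on all of $[0,\tau_*]$.

It follows that $\int\psi|y|T_{00}=O(\eta_\ep^{1/2})$. Against smooth test functions, and with errors of this order, we may therefore replace $\E$ by $\T\delta^2(y)$, $p$ by $\T\rho_c^2r^{-2}\delta^2(y)$ and $\nu$ by zero. By (\ref{Tcomp}), this gives the components of (\ref{FT}) along the world-sheet. For the others, let $U$ be a smooth vector field with compact support in the Fermi region. The conservation law $\int T^{\mu\nu}\nabla_\mu(y_iU_\nu)\,d^4x=0$ shows that $\int T^{\mu\nu}(\partial_\mu y_i)U_\nu\,d^4x=O(\eta_\ep^{1/2})$. We have proved our main result.

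\medskip\noindent
{\bf Result 1.} \emph{Fix $\rho_i,\rho_c,t_*>0$, and let $r(t)$ be given by (\ref{Fsol}). For large $m$ and small $\eta$, every solution with initial data as in (\ref{init}) satisfies
\begin{equation}
\int_0^{t_*}\!dt\int d^3x\,\big[(\rho-r(t))^2+z^2\big]T_{tt}\le C\big(\eta+m^{-1/2}\big).
\end{equation}
Against any smooth test tensor with compact support in $0<t<t_*$, its energy-momentum tensor differs from the wound-string tensor (\ref{FT}) by $O(\eta^{1/2}+m^{-1/4})$. The data (\ref{data}) give such solutions with $\eta=O(1/m)$.}

\subsection{Stationary loops}

We now take $\rho_i=\rho_c$, so that $\tau=t$ and $y=(\rho-\rho_c,z)$, and assume that
\begin{equation}\label{muR}
\mu R>1 .
\end{equation}
This says that the expected frequency of the condensate, $m/\rho_c=1/(\ep R)$, is below the mass $\mu/\ep$. We consider axisymmetric Cauchy data of finite energy, in Coulomb gauge, which satisfy Gauss's law. Their support need not be compact. Write $\bar E=\int\rho T_{00}$ and $\bar Q=\int\rho J_0$. For small $\delta$ and $d$, chosen afresh, let $\mathcal U$ be the set of data with
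\begin{equation}\label{U}
|W-2\pi n|\le1,\qquad\int_{|y|\ge d}\rho\,\E\le\delta .
\end{equation}

\paragraph{An energy barrier.} Consider data in $\mathcal U$ such that, for a small $\eta$,
\begin{equation}\label{near}
\bar E\le2\T\rho_c+\eta,\qquad|m\bar Q-\T\rho_c^2|\le\eta .
\end{equation}
We first bound the charge outside the loop. Let $\psi_a(\rho)$ be a cutoff equal to $1$ for $\rho\le\rho_c/3$ and to $0$ for $\rho\ge\rho_c/2$. On its support $|l|/\rho_c\le\frac12\rho T_{00}$, and (\ref{convert}) allows us to replace $m\rho J_0$ by $l$ in the integral weighted by $\psi_a$. On the support of $1-\psi-\psi_a$ we use (\ref{Vbounds}) instead:
\[
\frac m{\rho_c}|J_0|\le\frac1{\mu R}\Big(|D_0\chi|^2+\frac{\mu^2|\chi|^2}{\ep^2}\Big)\le\frac1{\mu R}\Big(T_{00}+\frac{C|\chi|^4}{\ep^2}\Big).
\]
By (\ref{Sob}) and (\ref{U}), $\int_{S'}|\chi|^4/\ep^2\le C\delta\int_{S'}\E$ on each $\ep$-square which meets that support. For small $\delta$ there is thus a constant $\gamma<1$ such that
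\begin{equation}\label{gamma}
\frac m{\rho_c}\Big|\int(1-\psi)\rho J_0\Big|\le\gamma\Eo+O(\ep),\qquad\text{and so}\qquad\Big|\int\psi l-\T\rho_c^2\Big|\le\gamma\rho_c\Eo+O(\eta_\ep).
\end{equation}

The energy is
\begin{equation}\label{Esplit}
\bar E=\int\psi\big[\rho(\E+\nu)+l/\rho\big]+\Eo .
\end{equation}
Replacing $\rho$ by $\rho_c$ and using (\ref{near}) and (\ref{gamma}) gives $\int\psi\E\le\T+Cd+O(\eta_\ep)$. For small $d$, the argument leading to (\ref{conc}) therefore applies, and gives a single square $S$ of degree $n$ at radius $r_v=\rho_c+Y_1$. We now replace $\rho$ by $r_v$ in (\ref{Esplit}). By (\ref{key}) and (\ref{conc}), the error is at most $Cd\,\Gamma+O(\sqrt\ep)$, and
\[
\bar E\ge M(r_v)+(r_v-Cd)\,\Gamma+(1-\gamma\rho_c/r_v)\Eo-O(\eta_\ep).
\]
Both coefficients are positive for small $d$. Since $M(r_v)-2\T\rho_c=\T(r_v-\rho_c)^2/r_v$, we obtain
\begin{equation}\label{barrier}
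(r_v-\rho_c)^2+\Gamma+\Eo+|\bar E-2\T\rho_c|=O(\eta_\ep).
\end{equation}
In particular, $\int\rho\E$ over the complement of $S$ is $O(\eta_\ep)$. After the translation in $z$ that sets $Y_2=0$, \emph{both inequalities in (\ref{U}) therefore hold with a fixed margin}. Finally, the identity $2|\pi_0|^2=p+2\pi_0\cdot(\pi_0+\pi_3)$ shows that the kinetic energy $K=\int\rho(|\pi_0|^2+\frac12\ep^2F_{03}^2)$ obeys
\begin{equation}\label{K}
2K=\T\rho_c+O(\eta_\ep^{1/2}).
\end{equation}

\paragraph{Existence of a minimizer.} Fix a large $m$, and let $E_0$ be the infimum of $\bar E$ over the data in $\mathcal U$ with $m\bar Q=\T\rho_c^2$. Multiplying the momenta $(\pi_0,F_{03})$ by a constant preserves Gauss's law and (\ref{U}). Applying this to (\ref{data}) gives $E_0\le2\T\rho_c+O(\ep)$. A minimizing sequence thus satisfies (\ref{near}) with $\eta=O(\ep)$.

Along a subsequence, the fields converge weakly in $H^1_{\rm loc}(\mathbb R^3)$ and strongly in $L^4_{\rm loc}$, and the momenta converge weakly in $L^2$. The limit satisfies Gauss's law. It lies in $\mathcal U$, because $W$ is continuous and $\int\rho\E$ is lower semicontinuous under this convergence. Let $\bar Q_1$ be its charge. Let $E_\infty$ be the energy lost to infinity, that is, the energy outside a ball of radius $L$, with the limit taken first along a diagonal subsequence and then as $L\to\infty$. The limit has energy at most $E_0-E_\infty$, and $E_\infty=O(\sqrt\ep)$ by (\ref{barrier}).

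Since $J_0$ converges locally as a distribution, charge can be lost only to infinity. We repeat the proof of (\ref{gamma}), replacing $1-\psi$ by a cutoff which rises from $0$ to $1$ between radii $L$ and $2L$. The errors are now $C\ep$ times the energy outside radius $L/2$, together with a term from the gradient of this cutoff in (\ref{lJ}). That term is $O(1/L)$ at fixed $\ep$. Indeed, $A$ is bounded in $L^6(\mathbb R^3)$, $D_3\phi$ is bounded in $L^2$ and $\{|\phi|<1/2\}$ has bounded volume, so $A_\sigma$ is bounded in $L^2$ on the cylinder $\rho\le\rho_c/2$. Hence
\[
\frac m{\rho_c}|\bar Q-\bar Q_1|\le(\gamma+C\ep)E_\infty .
\]
We restore the charge by multiplying the momenta of the limit by $\bar Q/\bar Q_1=1+O(\sqrt\ep)$. By (\ref{K}) and lower semicontinuity, this costs at most
\[
[1+o(1)]\,\T\rho_c\frac{|\bar Q-\bar Q_1|}{\bar Q}=[1+o(1)]\frac m{\rho_c}|\bar Q-\bar Q_1|\le E_\infty ,
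\]
where $o(1)$ refers to $m\to\infty$. The rescaled limit is therefore a minimizer. After a translation in $z$, neither constraint in (\ref{U}) is active.

\paragraph{The field equations.} For a given axisymmetric configuration $(\Phi,A)$, let $\mathcal I$ be the minimum of $2\int\rho|\xi_b|^2$ over axisymmetric $b\in H^1(\mathbb R^3)$, attained at $b_0$. By (\ref{Gauss}), $\bar Q=-2\int\rho\,\pi_0\cdot\xi_{b_0}$, so $K\ge\bar Q^2/(2\mathcal I)$. Equality holds only for
\[
\pi_0=-\Omega\,\xi_{b_0},\qquad F_{03}=0,\qquad\Omega=\bar Q/\mathcal I,
\]
and these momenta satisfy Gauss's law, by the equation for $b_0$. Our configuration is thus a local minimizer of $U+\bar Q^2/(2\mathcal I)$, where $U=\int\rho(\E+|\pi_3|^2)$.

Since $b_0$ minimizes a coercive quadratic functional, $\mathcal I$ may be varied at fixed $b_0$. Hence $(\Phi,A,b_0)$ is a critical point of $\Omega^2\int\rho|\xi_{b_0}|^2-U$. This is the Lagrangian for stationary fields with $\chi\propto e^{-i\Omega t}$ and $A_t=-\Omega b_0$. Averaging over rotations extends criticality to variations without symmetry. The resulting elliptic system is subcritical, so the solution is smooth. Using $\Omega=2K/\bar Q$, (\ref{barrier}) and (\ref{K}), and returning to units in which $\ep=1$, we arrive at the following.

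\medskip\noindent
{\bf Result 2.} \emph{If $\mu R>1$, then for every sufficiently large $m$ the field equations have a smooth, stationary, finite-energy solution with $\chi\propto e^{i(m\sigma-\Omega t)}$, in which $\phi$ winds $n$ times around a circular core. Its charge is $Q=2\pi\T mR^2$, and its radius, energy and frequency are}
\begin{equation}\label{vorton}
mR\,\big[1+O(m^{-1/4})\big],\qquad4\pi\T mR\,\big[1+O(m^{-1/2})\big],\qquad R^{-1}\big[1+O(m^{-1/4})\big].
\end{equation}

\section{Correspondence between the wound-string and field theory parameters}

In units where $\ep=1$, Eq.~(\ref{EPQ}) and Results 1 and 2 all follow the same dictionary. The $F$-string tension corresponds to $\T_n$, the number of windings to $m$, the internal angular momentum $l_\phi$ to $Q$, and
\begin{equation}\label{dict}
R_s^2\ \leftrightarrow\ R^2=\frac2{\T_n}\int(1-qb)|\chi_*|^2\,d^2y ,
\end{equation}
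where we have used (\ref{beq}) in (\ref{I}). These relations replace the estimates $\T\approx2\pi|n|$ and $R_s\approx$ (core radius) of \cite{LY}. The radius of the apparent extra dimension is set by the screened norm of the condensate.

\subsection{Specific models which satisfy the hypotheses}

Take $\ep=1$, $\beta=1$, $\lambda=4\alpha^2/3$ and any $q$. Minimizing over $|\chi|$ gives $V\ge\frac18(1-|\phi|^2)^2$, and (\ref{omega}) yields
\begin{equation}\label{Bog}
\E\ge\tfrac12|\omega_{12}|,\qquad\E\ge|\omega_{12}|-\alpha|\chi|^2 .
\end{equation}
Thus $\T_k\ge\pi|k|$, and any ground state with $\T_n<2\pi|n|$ has $\chi_*\not\equiv0$.

\emph{Unit flux.} The self-dual vortex with $\chi=0$ has energy $2\pi$ \cite{JT}. Any decomposition of $1$ has $\sum|n_j|\ge3$ and costs at least $3\pi$, so $n=1$ is bound. Let $g=2\alpha$, and add to this vortex a small $\chi$, of fixed shape, supported where $|\phi|^2<1/4$. To second order, the energy changes by at most $\int(|D\chi|^2-\frac\alpha2|\chi|^2)$, which is negative for large $\alpha$. Then $\T_1<2\pi$, and Result 1 applies with $n=1$.

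\emph{Models with $\mu R>1$.} Consider a trial configuration of degree $n_0$, with $F_{12}=1/2$ and $\phi=0$ in a disc of radius $2\sqrt{n_0}$. Outside the disc, $A$ is pure gauge and $|\phi|$ rises to $1$ over a unit distance. Inside, $|\chi|^2=\alpha/\lambda=3/(4\alpha)$, falling to zero over the last unit of radius. Since $\phi\chi\equiv0$, the energy is independent of $g$. It is at most $\pi n_0+C\sqrt{n_0}+C(n_0)/\alpha$. We fix $n_0$, and then $\alpha$, so that this is at most $\frac32\pi n_0$.

For each $g>\alpha$, choose a decomposition of $n_0$, possibly trivial, which minimizes $\sum\T_{n_j}$ and has as many parts as possible. Every part is bound, and at least one part $n$ has $\T_n\le\frac32\pi|n|$. Also $\T_n\le\frac32\pi n_0$. By (\ref{Bog}), its ground states satisfy $\alpha\int|\chi_*|^2\ge\pi/2$. The energy bounds $|Z|$ and $\|\chi_*\|_4$ uniformly in $g$, so (\ref{I}) and (\ref{Poinc}) give
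\[
\|\chi_*\|_2\le\|(1-qb)\chi_*\|_2+|q|\,\|b\|_4\|\chi_*\|_4\le C\sqrt I .
\]
Hence $R^2=I/\T_n$ is bounded below, independently of $g$. Since $\mu^2=g-\alpha$, condition (\ref{muR}) holds for all large $g$.

\section{Stability analysis}

\subsection{Stationary loops}

Assume (\ref{muR}), and take smooth axisymmetric data in $\mathcal U$ which satisfy (\ref{near}). This includes small axisymmetric perturbations of the solution in Result 2. The conditions (\ref{near}) are conserved. Whenever the solution lies in a $z$-translate of $\mathcal U$, Sect.~5.4 shows that it lies in another translate with a fixed margin. By continuity it never leaves the union of these translates. Hence (\ref{barrier}) holds \emph{for all time}. The loop may drift along its axis, but its radius stays within $O(\eta_\ep^{1/2})$ of $\rho_c$, and the energy outside it stays $O(\eta_\ep)$.

\subsection{Long strings}

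Set $\ep=1$. By Sect.~3.2, $1-|\phi|$ and $|\chi|$ converge in $L^2$ along minimizing sequences, up to translations and subsequences. Using the function $b$ of the limit as a trial function in (\ref{I}) shows that $I$ is upper semicontinuous along them. Hence $R$ attains a maximum over the ground states, and we choose a ground state which realizes it. Since also $I\le2\int|\chi|^2\le C\int\E$, for each $\delta>0$ there is a $C_\delta$ such that
\begin{equation}\label{usc}
I\le\T R^2+\delta+C_\delta\Big(\int\E\,d^2y-\T\Big)
\end{equation}
for every planar configuration of degree $n$.

Let $k\Delta\in2\pi\mathbb Z$. Consider any smooth, finite-energy solution of period $\Delta$ in $z$ and degree $n$, whose $E$, $P$ and $Q$ are within $\eta\le1$ of (\ref{EPQ}). Since $d\omega=0$, almost every cross-section has degree $n$ at all times. By (\ref{Tcomp}),
\begin{equation}\label{null}
\int dz\Big(\int\E\,d^2y-\T\Big)+\int\nu\,d^3x=E-P-\T\Delta\le2\eta ,
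\end{equation}
and both terms on the left are nonnegative.

Let $b$ solve (\ref{beq}) on each cross-section. Differentiating (\ref{beq}) in $z$, testing with $\partial_zb$, and using $|b|\le1$ and $0\le qb\le1$, we find
\[
\int\Big[|\nabla_y\partial_zb|^2+(|\phi|^2+q^2|\chi|^2)(\partial_zb)^2\Big]d^2y\le C\int|D_3\Phi|^2d^2y .
\]
The area $|Z|\le4\int(1-|\phi|)^2d^2y$ is bounded uniformly in $z$, by the total energy and the Sobolev inequality in $z$. Eq.~(\ref{Poinc}) therefore gives $\int(\partial_zb)^2d^3x\le C$. From (\ref{Gauss}) and (\ref{null}) we then have
\[
-2\int\pi_0\cdot\xi_b\,d^3x=Q+O(\sqrt\eta),\qquad2\int|\pi_0|^2d^3x=P+O(\sqrt\eta).
\]
Combining these with (\ref{EPQ}), (\ref{usc}) and (\ref{null}),
\[
\int|\pi_0+k\xi_b|^2d^3x=\frac P2-kQ+\frac{k^2}2\int I\,dz+O(\sqrt\eta)\le\frac{k^2}2\big(\delta\Delta+2C_\delta\eta\big)+O(\sqrt\eta).
\]
Since $\delta$ is arbitrary and (\ref{null}) controls $\pi_0+\pi_3$, this proves our last result.

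\medskip\noindent
{\bf Result 3.} \emph{For every $k\in2\pi\mathbb Z/\Delta$, and uniformly over the solutions just described,}
\begin{equation}\label{stab}
\sup_t\Big\{\int\E\,d^3x-\T\Delta+\int\Big[|\pi_0+k\xi_b|^2+|\pi_3-k\xi_b|^2+F_{03}^2\Big]d^3x\Big\}\longrightarrow0\qquad\text{as }\eta\to0 .
\end{equation}
The quantity in braces is gauge invariant and nonnegative. It vanishes only when the cross-sections are ground states, twisted at the uniform rate $k$ as in (\ref{straight}). A small perturbation therefore cannot make the flux lines unwind, however large the twist.

\section{Conclusions}

We have shown that the correspondence proposed in \cite{LY} follows from the equations of a source-free field theory. It is exact for long strings. For circular loops it holds, with an explicit rate, for the full energy-momentum tensor as the number of twists grows. When $\mu R>1$, the critical wound-string loop has an exact stationary counterpart.

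Several questions remain. Our loop results assume axial symmetry, and say nothing about non-axial instabilities, which occur for some numerically constructed vortons \cite{BS,GRV}. We have verified $\mu R>1$ for some flux $n$, but do not know whether it can hold for $n=1$ with a quartic potential. The currents are null at leading order, the motion explores only one great circle of the $S^3$, and we have included neither gravity nor a massless gauge field. We do not expect the error exponents to be optimal.

\section*{Appendix: Relation to earlier solutions and methods}

The model of Sect.~3 is that of Forg\'acs and Luk\'acs \cite{FL}, who constructed its condensate-core and twisted vortices numerically and studied their linear stability. Eq.~(\ref{beq}) is their equation for the longitudinal gauge field, without radial symmetry. Charged and twisted semilocal strings were found in \cite{Abraham,FRV}. It is well known that null currents do not react back on the core \cite{HK}, as is also the case for traveling waves \cite{VV}. We therefore claim no novelty for the ansatz (\ref{straight}). The equivalence between wound and current-carrying strings at the level of effective actions is due to Nielsen \cite{Nielsen}, and the equations for null currents were solved in \cite{CP,BOV}. Lake \cite{Lake} modelled finite-width loops by an ansatz in an effective Finsler geometry, again with external charge. Result 1 concerns solutions of the initial value problem in Minkowski space.

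The strategy of Sect.~5.3, a weighted energy in normal coordinates combined with a topological lower bound, is due to Jerrard \cite{Jerrard}. Czubak and Jerrard \cite{CJ} applied it to abelian-Higgs strings of general shape without currents, for which the energy in derivatives along the world-sheet is small. Here that energy is comparable to the tension. The additional ingredients which allow this are the null weight in $X$ and the estimate (\ref{key}). Thompson \cite{Thompson} treated an ungauged circular domain wall with a spacelike current, by linearizing under a nondegeneracy hypothesis. He mentioned the case of a vortex filament but did not treat it.

The grid in Sect.~3.1 adapts a standard device of Ginzburg-Landau theory \cite{ABO}. The compactness arguments follow the ideas of Lions \cite{Lions}, and the use of conserved quantities for stability follows \cite{CL}. Spinning Q-balls, which contain no Higgs vortex ring, were constructed variationally in \cite{BF}. The stability of straight superconducting strings has been studied by perturbation theory and simulation \cite{LS,BC2}, whereas Result 3 is nonlinear.

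\begin{thebibliography}{99}
\bibitem{Nielsen} N.~K.~Nielsen, Nucl.\ Phys.\ B {\bf 167} (1980) 249.
\bibitem{YL} D.~Yamauchi and M.~J.~Lake, \emph{Dynamics of cosmic strings with higher-dimensional windings}, arXiv:1410.6267.
\bibitem{BI} J.~J.~Blanco-Pillado and A.~Iglesias, JHEP {\bf 08} (2005) 040.
\bibitem{LY} M.~Lake and J.~Yokoyama, \emph{Cosmic strings with twisted magnetic flux lines and wound-strings in extra dimensions}, arXiv:1207.4891.
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 249} (1985) 557.
\bibitem{CP} B.~Carter and P.~Peter, Phys.\ Lett.\ B {\bf 466} (1999) 41.
\bibitem{BOV} J.~J.~Blanco-Pillado, K.~D.~Olum and A.~Vilenkin, \emph{Dynamics of superconducting strings with chiral currents}, arXiv:astro-ph/0004410.
\bibitem{Tuf} N.~B.~Tufillaro, \emph{Kink formation on a spinning relativistic elastic loop}, arXiv:2612.11874.
\bibitem{DS} R.~L.~Davis and E.~P.~S.~Shellard, Nucl.\ Phys.\ B {\bf 323} (1989) 209.
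\bibitem{RV} E.~Radu and M.~S.~Volkov, \emph{Stationary ring solitons in field theory -- knots and vortons}, arXiv:0804.1357.
\bibitem{BS} R.~A.~Battye and P.~M.~Sutcliffe, \emph{Vorton construction and dynamics}, arXiv:0812.3239.
\bibitem{GRV} J.~Garaud, E.~Radu and M.~S.~Volkov, \emph{Stable cosmic vortons}, arXiv:1303.3044.
\bibitem{BC} R.~A.~Battye and S.~J.~Cotterill, \emph{Stable cosmic vortons in bosonic field theory}, arXiv:2111.07822.
\bibitem{Jerrard} R.~L.~Jerrard, \emph{Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space}, arXiv:0909.3548.
\bibitem{CJ} M.~Czubak and R.~L.~Jerrard, \emph{Topological defects in the abelian Higgs model}, arXiv:1210.2669.
\bibitem{Thompson} K.~Thompson, \emph{Equivariant solutions to a system of nonlinear wave equations with Ginzburg-Landau type potential}, arXiv:1601.02299.
\bibitem{FL} P.~Forg\'acs and \'A.~Luk\'acs, \emph{Vortices and magnetic bags in Abelian models with extended scalar sectors and some of their applications}, arXiv:1608.00021.
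\bibitem{EM} D.~M.~Eardley and V.~Moncrief, Commun.\ Math.\ Phys.\ {\bf 83} (1982) 171 and 193.
\bibitem{JT} A.~Jaffe and C.~Taubes, \emph{Vortices and Monopoles}, Birkh\"auser (1980).
\bibitem{Abraham} E.~Abraham, Nucl.\ Phys.\ B {\bf 399} (1993) 197.
\bibitem{FRV} P.~Forg\'acs, S.~Reuillon and M.~S.~Volkov, \emph{Twisted superconducting semilocal strings}, arXiv:hep-th/0602175.
\bibitem{HK} M.~B.~Hindmarsh and T.~W.~B.~Kibble, \emph{Cosmic strings}, arXiv:hep-ph/9411342.
\bibitem{VV} Vachaspati and T.~Vachaspati, Phys.\ Lett.\ B {\bf 238} (1990) 41.
\bibitem{Lake} M.~J.~Lake, \emph{Modelling cosmic springs with Finsler and generalised Finsler geometries}, arXiv:2210.12416.
\bibitem{ABO} G.~Alberti, S.~Baldo and G.~Orlandi, Indiana Univ.\ Math.\ J.\ {\bf 54} (2005) 1411.
\bibitem{Lions} P.-L.~Lions, Ann.\ Inst.\ H.~Poincar\'e Anal.\ Non Lin\'eaire {\bf 1} (1984) 109.
\bibitem{CL} T.~Cazenave and P.-L.~Lions, Commun.\ Math.\ Phys.\ {\bf 85} (1982) 549.
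\bibitem{BF} V.~Benci and D.~Fortunato, Commun.\ Math.\ Phys.\ {\bf 295} (2010) 639.
\bibitem{LS} Y.~Lemperiere and E.~P.~S.~Shellard, \emph{On the behaviour and stability of superconducting currents}, arXiv:hep-ph/0207199.
\bibitem{BC2} R.~A.~Battye and S.~J.~Cotterill, \emph{Pinching instabilities in superconducting strings}, arXiv:2212.06491.
\end{thebibliography}

\end{document}
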